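\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\DD}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\newcommand{\GG}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\II}{{\cal I}}
\newcommand{\KK}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\NN}{{\cal N}}
\newcommand{\XX}{{\cal X}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Exact controllability of nonlinear parabolic PDEs by finitely many Fourier modes}
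\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the semilinear heat equation on a torus of any dimension, with an additive control acting on a fixed finite set of Fourier modes that includes the constant one. We prove that the equation is locally null controllable, in any time, if and only if the nonlinearity is not affine and the modes generate the integer lattice. The nonlinearity is an arbitrary smooth function. If it is asymptotic to a power of degree at least two, then every initial state can be steered exactly to every point of a dense set containing the constants. We also show that exact controllability to all trajectories is false in general.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

We are interested in the control system
\begin{equation}\label{0.1}
\p_t u-\nu\Delta u+f(u)=\eta(t,x),\qquad u(0)=u_0,\qquad x\in\T^d,
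\end{equation}
where $d\ge1$, $\nu>0$, and $f\in C^\infty(\R)$. The control $\eta$ has values in
$$
\HH={\rm span}\{\cos\lag k,x\rag,\ \sin\lag k,x\rag:\ k\in\II\},
$$
where $\II\subset\Z^d$ is finite and $0\in\II=-\II$. We call $\II$ a {\it generator} if it generates the group $\Z^d$. We say that $u_0$ {\it can be steered to $u_1$ in time $T$} if, for some $\eta\in L^2([0,T],\HH)$, the solution exists on $[0,T]$ and $u(T)=u_1$.

Nersesyan~\cite{N21} considered nonlinearities
\begin{equation}\label{0.2}
f=P_p+g,
\end{equation}
where $P_p$ is a polynomial of degree $p\ge2$ and $g$ is bounded together with its derivatives. He proved that if $\II$ is a generator, $s>d/2$, and either $g=0$ or $p>s$, then the states to which a given $u_0$ can be steered are dense in $H^s(\T^d)$. Here we pass from approximate to exact controllability, with the same control space.

\begin{mtheorem}
Let $s>d/2$ and $T>0$.
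\begin{enumerate}
\item[a)] The following properties are equivalent for any $f\in C^\infty(\R)$:
\begin{itemize}
\item $f$ is not affine and $\II$ is a generator;
\item every $u_0$ in some neighbourhood of $0$ in $H^s(\T^d)$ can be steered to $0$ in time $T$.
\end{itemize}
\item[b)] Let $\II$ be a generator, and suppose that $f(y)/y^p$ has a finite non-zero limit as $|y|\to\infty$ for some integer $p\ge2$. Then there is a dense set $\DD\subset H^s(\T^d)$, containing all constants, such that every $u_0\in H^s(\T^d)$ can be steered to every $u_1\in\DD$ in time $T$.
\item[c)] For any $\II$ and $P_p$, there are $g\in C_c^\infty(\R)$ and a smooth stationary solution $U$ of \eqref{0.1}, \eqref{0.2} with $\eta=0$ such that no $u_0\ne U$ can be steered to $U$ in any time.
\end{enumerate}
In a) and b), the controls can be chosen in $C^\infty([0,T],\HH)$.
\end{mtheorem}

Part b) covers all functions \eqref{0.2}, with no relation between $p$ and $s$. It implies approximate controllability, and it gives global null controllability in any time with $2d+1$ scalar controls. Part c) shows that the constants in b) cannot be replaced by arbitrary equilibria.

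The result of~\cite{N21} also allows a given force $h\in L^2([0,T],H^{s-1})$ on the right-hand side. Constants need not be reachable in that case. For instance, if $h$ is time-independent and not smooth, then $u(T)$ is not smooth, since it differs from $(1-\nu\Delta)^{-1}h$ by a more regular function. However, if the hypotheses of~\cite{N21} hold and $h$ vanishes on some subinterval of $(0,T)$, then there is still a dense set of targets reached exactly from all initial states: apply b) on that subinterval, and~\cite{N21} before and after it. We do not know whether this is so for every $h$, nor whether c) can occur with $g=0$.

Controllability by a few Fourier modes goes back to Agrachev and Sarychev \cite{AS05,AS06} and Shirikyan~\cite{S06}. For parabolic equations, it was studied by Glatt-Holtz, Herzog, and Mattingly~\cite{GHM18}, in~\cite{N21}, and recently, for power nonlinearities on compact manifolds, by Buffe, Duca, and Parada~\cite{BDP26}. The method of these papers yields approximate controllability and exact controllability of finite-dimensional projections. For bilinear controls on the circle, Duca, Pozzoli, and Urbani~\cite{DPU24} and Nersesyan~\cite{N26} obtain exact results by adding profiles which make the linearised equation controllable. In our problem, the linearisation at a constant misses all but finitely many directions. Beauchard and Marbach~\cite{BM20} recovered infinitely many lost directions for a one-dimensional parabolic equation with a specially designed nonlinearity. They also studied obstructions caused by quadratic terms of definite sign, and the proof of c) uses an infinite sequence of such terms.

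Let us describe the proof of a). Its framework combines Coron's return method~\cite{C07} (see~\cite{CGR10} for a parabolic system) with the Lebeau--Robbiano iteration~\cite{LR95}. For large $N$, we construct a small trajectory which leaves zero and returns to it up to a negligible error, and along which the linearised equation controls the modes $|k|\le N$ at cost $\exp(CN^{5/4})$. The dissipation of the other modes beats this cost. The construction has three ingredients.

The first is an alternative for $f$. The quadratic part of $f$ couples the control to a mode of frequency $N$ with a strength that is exponentially small in $N$. For a general smooth $f$, this is far below the error of any Taylor expansion. We show that either $f$ is extremely close to an entire function, so that this coupling survives, or the remainder itself couples the control to the mode, with a strength comparable to its own size. The second ingredient is a random choice of polynomially many short pulses which detect all relevant solutions of the adjoint equation at once. The third is the Borsuk--Ulam theorem for the circle. Together with translation invariance, it closes the trajectory without any computation of the errors made by the pulses.

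Section~\ref{S1} contains auxiliary results. In Section~\ref{S2}, we derive a) and b) from a proposition on return trajectories, which is proved in Sections~\ref{S3} and~\ref{S4}. Part c) is proved in Section~\ref{S5}.

\subsection*{Notation}

We write $J_T=[0,T]$ and $X=C(\T^d)$, with the supremum norm $\|\cdot\|$. The norm of $H^s=H^s(\T^d)$ is $\|\cdot\|_s$; for integers $m\ge0$, we take $\|v\|_m^2=\sum_{|\alpha|\le m}\|\p^\alpha v\|_{L^2}^2$. Tori carry the normalised Lebesgue measure, $(\cdot,\cdot)$ is the scalar product in $L^2$, and $\hat v(k)$ are the Fourier coefficients of $v$. The space of real trigonometric polynomials with frequencies $|k|\le N$ is $E_N$, and $\Pi_N$ is the Fourier truncation to these frequencies. The letters $C,C_j$ denote positive constants which may change from line to line and never depend on $N$ or $k$.

\section{Well-posedness and auxiliary results}\label{S1}

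We use the following standard consequences of Duhamel's formula, the smoothing property of the heat semigroup, and Moser's composition inequality. For $u_0\in X$ and $\eta\in L^1(J_T,\HH)$, problem \eqref{0.1} has a unique mild solution, continuous with values in $X$, which can be continued as long as it is bounded. The set of data $(u_0,\eta)\in X\times L^1$ for which it exists on $J_T$ is open. For $t>0$ and any $s$, the state $u(t)\in H^s$ depends continuously on $(t,u_0,\eta)$. If $u_0\in H^s$ with $s>d/2$, then $u$ is continuous in $H^s$ up to $t=0$. It is therefore enough to construct solutions in $X$.

\begin{lemma}\label{L1.1}
Let $w\in C(J_\tau,H^m)$ satisfy
$\|\p_tw-\nu\Delta w\|_m\le B\|w\|_m+\varphi(t)$, where $B\tau\le1/2$. If $\lambda>0$ and $\hat w(\tau,l)=0$ whenever $\nu|l|^2\le\lambda$, then
$$
\max_{t\in J_\tau}e^{\lambda t}\|w(t)\|_m\le2\|w(0)\|_m+2\int_0^\tau e^{\lambda t}\varphi(t)\dd t.
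$$
\end{lemma}
\begin{proof}
Put $F=\p_tw-\nu\Delta w$. Integrate the equation for $\hat w(t,l)$ from $0$ if $\nu|l|^2>\lambda$, and from $\tau$ otherwise. In both cases,
$e^{\lambda t}|\hat w(t,l)|\le|\hat w(0,l)|+\int_0^\tau e^{\lambda t'}|\hat F(t',l)|\dd t'$.
It remains to apply Minkowski's inequality and absorb the term with $B$.
\end{proof}

\begin{lemma}\label{L1.2}
Let $Q$ be holomorphic and bounded by $1$ in the disc $|z|<2$. If $|Q|\le M$ on $[0,1]$, where $M\ge e^{-\Lambda}$ and $\Lambda\ge1$, then $|Q'|\le C\Lambda^2M$ on $[0,1]$.
\end{lemma}
\begin{proof}
A Taylor polynomial of degree at most $C\Lambda$ approximates $Q$ in $C^1([0,1])$ within $e^{-\Lambda}$. Apply Markov's inequality to it.
\end{proof}

The next lemma is the classical Borsuk--Ulam theorem for the circle group.

\begin{lemma}\label{L1.3}
Let $S=\{z\in\C^m:\max_j|z_j|=1\}$, and let $g_1,\dots,g_{m-1}:S\to\C$ be continuous functions such that $g_j(e^{\ii\alpha}z)=e^{\ii n_j\alpha}g_j(z)$ for $\alpha\in\R$, with non-zero integers $n_j$. Then they have a common zero.
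\end{lemma}
\begin{proof}
They define a section of a sum of $m-1$ line bundles over $\C P^{m-1}$ whose Euler number is $\pm n_1\cdots n_{m-1}\ne0$.
\end{proof}

Finally, we recall the Remez inequality of Brudnyi and Ganzburg~\cite{BG73}. If $V\subset\R^m$ is a convex body, $E\subset V$ has positive measure, and $Q$ is a real polynomial of degree at most $D$, then
\begin{equation}\label{1.1}
\max_V|Q|\le\big(4m|V|/|E|\big)^D\sup_E|Q|.
\end{equation}

\section{Main result}\label{S2}

The core of the Main Theorem is the following local statement.

\begin{theorem}\label{T2.1}
Let $\II$ be a generator, and let $f''(c_0)\ne0$. For any $T,\e>0$, there is $\delta>0$ with the following property. If $\|u_0-c_0\|\le\delta$, then there is a control $\eta\in f(c_0)+C_c^\infty((0,T),\HH)$ such that $u(T)=c_0$ and
$$
\|u(t)-c_0\|+\|\eta(t)-f(c_0)\|\le\e,\qquad t\in J_T.
$$
\end{theorem}

To prove it, we may subtract $c_0$ from $u$ and $f(c_0)$ from $f$ and $\eta$, and then modify $f$ outside $[-1,1]$. Thus we assume that
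\begin{equation}\label{2.1}
c_0=0,\qquad f\in C_c^\infty(\R),\qquad f(0)=0,\qquad f''(0)\ne0.
\end{equation}
Throughout the proof, $N$ is a sufficiently large real number, and
\begin{equation}\label{2.2}
L=N^{5/4},\qquad \rho=e^{-N^{1/8}},\qquad\kappa=N^{-d-1},\qquad\vartheta=N^{-2d-4}.
\end{equation}
Note that $\rho$ is smaller than any fixed negative power of $N$. To a function $\bar u$ we associate the adjoint equation, solved backward in time:
\begin{equation}\label{2.3}
\p_t\phi+\nu\Delta\phi=f'(\bar u)\phi.
\end{equation}

\begin{proposition}\label{P2.2}
Let $\II$ be a generator and assume \eqref{2.1}. For any $k\in\Z^d$ with $|k|\le N$, there are $\bar\eta\in C_c^\infty((0,\vartheta),\HH)$ and $\bar u:J_\vartheta\to X$ with the following properties.
\begin{enumerate}
\item[(i)] The function $\bar u$ solves \eqref{0.1} with the control $\bar\eta$, except that at one time it has a jump of norm at most $e^{-N^3}$. Moreover, $\bar u(0)=\bar u(\vartheta)=0$.
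\item[(ii)] $\|\bar u(t)\|\le N^C\rho$ and $\|\p_t^j\bar\eta(t)\|\le C_jN^{C_j}\rho$ for all $j\ge0$.
\item[(iii)] If a real solution of \eqref{2.3} satisfies $\|\phi(\vartheta)\|\le2$ and $|\hat\phi(\vartheta,k)|\ge4\kappa$, then
$\max_{t\in J_\vartheta}|\hat\phi(t,0)|\ge e^{-13L}$.
\end{enumerate}
\end{proposition}

We postpone the proof of this proposition to Sections~\ref{S3} and~\ref{S4}.

\begin{proof}[Proof of Theorem~\ref{T2.1}]
{\it Step 1. Observation of the low modes.} Concatenate the pairs given by Proposition~\ref{P2.2} for all $|k|\le N$. We get a pair $(\bar u,\bar\eta)$ on an interval $J_{t_1}$ with $t_1\le(3N)^d\vartheta$. Extend it by zero up to the time $T_N=2N^{-1/4}$.

Let $\phi$ solve \eqref{2.3} on $J_{t_1}$ with $\phi(t_1)\in E_N$ and $\|\phi(t_1)\|=1$. Then $\|\phi(t)\|\le2$, and $|\hat\phi(t_1,k)|\ge(3N)^{-d}$ for some $|k|\le N$. Since $|\p_t\hat\phi(t,k)|\le CN^2$, we have $|\hat\phi(t,k)|\ge4\kappa$ on $J_{t_1}$. By (iii), the modulus of $\hat\phi(t,0)$ is at least $e^{-13L}$ at some time. As $|\p_t\hat\phi(t,0)|\le C$, this function has constant sign and modulus at least $e^{-13L}/2$ on an interval of length $e^{-14L}$.

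\smallskip
{\it Step 2. The linearised equation.} Consider the equation
\begin{equation}\label{2.4}
\p_tz-\nu\Delta z+f'(\bar u)z=\xi(t)
\end{equation}
with a control independent of $x$. Let $\Xi$ be the convex symmetric set of functions $\xi\in C_c^\infty(0,t_1)$ such that $|\xi^{(j)}|\le C_je^{14jL}$ for all $j\ge0$, where $C_j$ bounds the $j$-th derivative of a fixed bump function on $(0,1)$. If $z(0)=0$ and $\phi$ is as in Step~1, then a suitably placed bump $\xi\in\Xi$ gives
$$
(z(t_1),\phi(t_1))=\int_0^{t_1}\xi(t)\hat\phi(t,0)\dd t\ge e^{-28L}.
$$
By the separation theorem in $E_N$, the convex set $\{\Pi_Nz(t_1):\xi\in\Xi\}$ contains the open $L^2$-ball of radius $e^{-28L}$.

Now let $\|u_0\|\le\e_N:=\exp(-N^{3/2})$. By linearity, there is $\xi\in e^{29L}\e_N\Xi$ such that the solution of \eqref{2.4} with $z(0)=u_0$ satisfies $\Pi_Nz(t_1)=0$. We have $\|z(t)\|\le Ce^{29L}\e_N\le1$. After the time $t_1$, equation \eqref{2.4} has constant coefficients and no control, so
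$$
\|z(T_N)\|\le C\sum_{|l|>N}\exp(-\nu|l|^2N^{-1/4})\le\exp(-\nu N^{7/4}/2).
$$

{\it Step 3. Iteration.} Let $u$ be the solution of \eqref{0.1} with $\eta=\bar\eta+\xi$. Since $f'$ and $f''$ are bounded, Gronwall's inequality gives
$$
\|u-\bar u-z\|\le Ce^{58L}\e_N^2+CN^de^{-N^3}\quad\text{on }J_{T_N}.
$$
As $(3/2)^{3/2}<2$, it follows that $\|u(T_N)\|\le\e_{3N/2}$.

We apply this successively with $N=(3/2)^iN_0$, $i\ge0$, and take $\delta=\e_{N_0}$. For large $N_0$, the total time $T'$ is less than $T$. By (ii) and the bounds on $\xi$, the state and each time derivative of the control at the stage $N$ tend to zero uniformly as $N\to\infty$. Hence $u(T')=0$, the control extended by zero is smooth, and the required smallness holds for large $N_0$.
\end{proof}

\begin{proof}[Proof of parts a) and b) of the Main Theorem]
{\it Step 1. Sufficiency in a).} Choose $c_0$ with $f''(c_0)\ne0$. Any smooth function $y(t)$ solves \eqref{0.1} with the control $\dot y+f(y)\in\HH$. Take a path $y$ from $0$ to $c_0$, of duration $T/3$ and constant near its ends. By continuity, its control brings all small $u_0$ close to $c_0$. We then reach $c_0$ in time $T/3$ by Theorem~\ref{T2.1}, and follow another such path to $0$ or to any other constant.

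\smallskip
{\it Step 2. Necessity in a).} If $f$ is affine, then a non-zero coefficient $\hat u(t,k)$ with $k\notin\II$ never vanishes. If $\II$ is not a generator, then there is $a\in\T^d\setminus\{0\}$ such that $e^{\ii\lag k,a\rag}=1$ for all $k\in\II$. The function $w=u(t,\cdot+a)-u$ satisfies $\|\p_tw-\nu\Delta w\|_0\le B\|w\|_0$ for some $B$. If $u(T)=0$, then $w(T)=0$. Applying Lemma~\ref{L1.1} with $\lambda\to\infty$ on successive short intervals, we get $w\equiv0$. Thus only $a$-periodic states can be steered to zero.

\smallskip
{\it Step 3. Approximate controllability in $X$.} This step is the saturation argument of~\cite{N21}, carried out in the supremum norm. Assume the hypotheses of b), and let $c_p=\lim f(y)/y^p$. Let $\GG$ be the set of $\psi\in X$ such that every $u_0\in X$ can be steered arbitrarily close to $u_0+\psi$ in arbitrarily small time. This set is closed and, by continuous dependence, stable under addition. The controls $\delta^{-1}\psi$ on $J_\delta$ show that $\HH\subset\GG$.

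Let $\zeta$ be a trigonometric polynomial with $\R\zeta\subset\GG$. Write the uncontrolled solution issued from $u_0+\delta^{-1/p}\zeta$ as $v+\delta^{-1/p}\zeta$. Then
$$
\delta(\p_tv-\nu\Delta v)=\nu\delta^{1-1/p}\Delta\zeta-\delta f(\delta^{-1/p}\zeta+v).
$$
As $\delta\to0$, the right-hand side tends to $-c_p\zeta^p$ in $X$, uniformly for bounded $v$. Hence $v$ exists on $J_\delta$ and $v(\delta)\to u_0-c_p\zeta^p$. It follows that $-c_p\zeta^p\in\GG$. Apply this to $\lambda+t\lambda^{1-p/2}\zeta$ in place of $\zeta$, cancel the terms in $\R+\R\zeta$, and let $\lambda\to+\infty$. We get $-c_pt\zeta^2\in\GG$ for all $t>0$. The identity
$$
(\cos a+\cos b)^2+(\sin a-\sin b)^2=2+2\cos(a+b)
$$
now shows that the set of $k$ such that $\R\cos(\lag k,x\rag+\theta)\subset\GG$ for all $\theta$ is stable under addition. It contains $\II$, so it equals $\Z^d$, and $\GG=X$.

\smallskip
{\it Step 4. Proof of b).} By Step~3, any $u_0$ can be brought, in time less than $T/3$, into the neighbourhood of $c_0$ given by Theorem~\ref{T2.1} for the time $T/3$. After a small change in $L^1$, the control is smooth and equals $f(c_0)$ near its final time. As in Step~1, we can then reach any constant $c$ at time $T$ by a smooth control equal to $f(c)$ near $T$. Here $T>0$ is arbitrary.

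Let $\DD$ be the set of states reached from some constant $c$ in time at most $T/2$ by a smooth control equal to $f(c)$ near the initial time. By the above, every $u_0$ can be steered to every point of $\DD$ in time $T$. To prove density, let $u_1\in H^s$. For small $t_0>0$, the uncontrolled solution issued from $u_1$ is close to $u_1$ in $H^s$ at time $t_0$. By Section~\ref{S1}, the same is true for all initial states sufficiently close to $u_1$ in $X$. By Step~3, such a state can be reached from $0$ in small time. It remains to smooth the control as before.
\end{proof}

\section{Splitting of the nonlinearity}\label{S3}

In this section and the next, we assume the hypotheses of Proposition~\ref{P2.2} and fix $k$. Let $k_1,\dots,k_q$ be the non-zero elements of $\II$. As $\II$ is a symmetric generator, there is a vector $n=(n_1,\dots,n_q)$ of non-negative integers such that
$$
k=\sum_jn_jk_j,\qquad2\le\bar n:=\sum_jn_j\le CN.
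$$
For $\theta\in\T^q$, put $Z_\theta(x)=\sum_jn_j\cos(\lag k_j,x\rag+\theta_j)$, so that $Z_\theta\in\HH$. Let $\mu$ be the image of the signed measure $\cos\lag n,\theta\rag\dd\theta$ under the map $\theta\mapsto Z_\theta(0)$. This map is even, so a translation in $\theta$ gives
\begin{equation}\label{3.1}
\int_{\T^q}F(Z_\theta(x))e^{-\ii\lag n,\theta\rag}\dd\theta=e^{\ii\lag k,x\rag}\int F\dd\mu
\end{equation}
for any continuous $F$. The measure $\mu$ is supported in $[-\bar n,\bar n]$ and has total variation at most $1$. It annihilates affine functions because $\bar n\ge2$.

\begin{lemma}\label{L3.1}
There are numbers $c$, $r$, $\beta$ with $|c|\le N^4\rho$, $0<r\le\rho$, and $e^{-6L}\le\beta\le\rho^{1/2}$ such that the function
$$
G(y)=r^{-1}\big(f(c+ry)-f(c)-f'(c)ry\big)
$$
can be written as $G=P+R$, where $P$ is entire and real on $\R$, $P'(0)=0$, and
\begin{align}
|P|+|P'|+|P''|&\le\rho^{1/2}&&\text{for }|{\rm Re}\,y|\le N^2,\ |{\rm Im}\,y|\le4,\label{3.2}\\
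|R|+|R'|+|R''|&\le\beta&&\text{for }y\in[-N^2,N^2].\label{3.3}
\end{align}
Moreover, one of the following cases holds.
\begin{enumerate}
\item[(A)] $|\int G'\dd\mu|\ge N^{-C}\beta$, and $|\int G'(y+w)\dd\mu(y)|\le\beta$ for $w\in[-1,1]$.
\item[(B)] $\beta=e^{-L}$ and $|P''(0)|\ge\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1. A reproducing formula.} We use Calder\'on's formula with $\mu$ as the analysing wavelet. In terms of the Bessel functions ${\sf J}_m$, we have
$$
\tilde\mu(\xi):=\int e^{\ii\xi y}\dd\mu(y)=\prod_j\ii^{n_j}{\sf J}_{n_j}(n_j\xi).
$$
It is classical that ${\sf J}_m(m)>0$ and that $m^{1/3}{\sf J}_m(m)$ has a positive limit~\cite[\S\S8.2, 15.3]{W44}. Thus $|\tilde\mu(1)|\ge N^{-C}$. Since $|\tilde\mu'|\le CN$ and $\tilde\mu(0)=0$,
$$
N^{-C}\le\Gamma:=\int_0^\infty|\tilde\mu(t)|^2e^{-t^2}\frac{\dd t}t<\infty.
$$
Define
$$
W(c,r)=\int f'(c+ry)\dd\mu(y),\qquad
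\psi(y)=\frac1{\Gamma\sqrt{4\pi}}\int e^{-(y+y')^2/4}\dd\mu(y').
$$
Taylor's formula gives
\begin{equation}\label{3.4}
|W(c,r)|\le CN^2r^2.
\end{equation}
For $0<r\le\rho$, write $f'=F_0+F_1$, where
$$
F_1(y)=\int_0^r\int_\R W(y+ty',t)\psi(y')\dd y'\,\frac{\dd t}t.
$$
The Fourier transform of $F_0$ is that of $f'$ multiplied by $M(r\xi)$, where
$$
M(\xi)=\Gamma^{-1}\int_{|\xi|}^\infty|\tilde\mu(t)|^2e^{-t^2}\frac{\dd t}t\le N^Ce^{-\xi^2}.
$$
As the Fourier transform of $f''$ is integrable, $F_0$ is entire and
\begin{equation}\label{3.5}
|F_0'(y)|\le N^C\quad\text{for }|{\rm Im}\,y|\le4r.
\end{equation}

For integers $j\ge0$, put
$$
B_j=\sup\{r^{-3/2}|W(c,r)|:\ |c|\le2jN^2\rho,\ 0<r\le\rho\}.
$$
By \eqref{3.4}, $B_j\le1$, and the supremum is attained. We have
$$
F_1'(y)=-\int_0^r\int_\R W(y+ty',t)\psi'(y')\dd y'\,\frac{\dd t}{t^2}.
$$
The integral of $|\psi'|$ is at most $N^C$, and its part over $|y'|>N^2$ is at most $e^{-N^3}$. Using \eqref{3.4} on that part, we obtain
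\begin{equation}\label{3.6}
|F_1'(y)|\le N^Cr^{1/2}\big(B_{j+1}+e^{-N^3}\big)
\quad\text{if }|c|\le2jN^2\rho,\ |y-c|\le N^2r.
\end{equation}

{\it Step 2. Choice of $c$ and $r$.} Given $c$ and $r$, define $P$ and $R$ by
$$
P''(y)=rF_0'(c+ry),\qquad R''(y)=rF_1'(c+ry),
$$
with zero values and first derivatives at $0$. Then $G=P+R$, and \eqref{3.2} follows from \eqref{3.5}.

If $B_1\le e^{-L}$, take $c=0$, $r=\rho$, and $\beta=e^{-L}$. Inequality \eqref{3.6} with $j=0$ gives \eqref{3.3}, and $|P''(0)|\ge\rho|f''(0)|-e^{-L}\ge\rho^2$. This is case (B).

If $B_1>e^{-L}$, then there is $j\in[1,2L]$ with $B_{j+1}\le2B_j$, because all the $B_j$ are at most $1$. Let $(c,r)$ realise $B_j$. By \eqref{3.4}, $e^{-L}\le B_j\le CN^2r^{1/2}$, so $r\ge e^{-3L}$ and
$$
e^{-6L}\le|W(c,r)|=B_jr^{3/2}\le CN^2\rho^2.
$$
By \eqref{3.6}, inequality \eqref{3.3} holds with $\beta=N^C|W(c,r)|$ for a suitable $C$. Finally, $\int G'(y+w)\dd\mu(y)=W(c+rw,r)$, and for $|w|\le1$ the modulus of this number is at most $B_{j+1}r^{3/2}\le2|W(c,r)|$. This is case (A).
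\end{proof}

\section{Proof of Proposition~\ref{P2.2}}\label{S4}

We keep the objects of Lemma~\ref{L3.1} and put $A=-\nu\Delta+f'(c)$. If $\zeta(t)$ is a smooth $\HH$-valued function and
\begin{equation}\label{4.1}
\p_tv=-Av-G(\zeta+v),
\end{equation}
then
\begin{equation}\label{4.2}
\bar u=c+r(\zeta+v)\quad\text{solves \eqref{0.1} with the control}\quad\bar\eta=f(c)+r(\p_t\zeta+A\zeta)\in\HH.
\end{equation}
The adjoint equation \eqref{2.3} becomes
\begin{equation}\label{4.3}
\p_t\phi=A\phi+G'(\zeta+v)\phi.
\end{equation}
We shall compare \eqref{4.1}, \eqref{4.3} with the {\it model system}
\begin{equation}\label{4.4}
\p_tv=-A\Pi_Kv-P(\zeta+v),\qquad\p_t\phi=A\Pi_K\phi+P'(\zeta+v)\phi,
\end{equation}
where $K=N^{d+6}$. The norm of $A\Pi_K$ on $X$ is at most $a:=K^{d+3}$. Thus \eqref{4.4} is an ordinary differential equation in $X\times X$, and both components can be solved forward in time. We call a real pair $(v_0,\phi_0)$ {\it admissible} if
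$$
\|v_0\|\le\rho^{1/2},\qquad\|\phi_0\|\le6,\qquad|\hat\phi_0(k)|\ge\kappa.
$$

\subsection{Random pulses}

Fix $\chi\in C_c^\infty((0,1),[0,1])$ equal to $1$ on $[1/4,3/4]$, and let $\ell>0$ be small. A {\it pulse} is a function $\zeta(t)=\zeta_\alpha(t/\delta)$ on $J_\delta$, where $\delta\in[\ell^2,\ell]$. We now define the profile $\zeta_\alpha$ and the {\it signal} $O(\delta,\alpha)$ of the pulse at an admissible pair $(v_0,\phi_0)$. In this subsection, $(v,\phi)$ is the solution of \eqref{4.4} issued from that pair.

In case (A), we take $\alpha\in\T^q$, $\zeta_\alpha(t)=\chi(t)Z_\alpha$, and
\begin{equation}\label{4.5}
O(\delta,\alpha)=\int\phi(\delta/2)P'\big(Z_\alpha+v(\delta/2)\big)\dd x+\int\phi_0R'(Z_\alpha)\dd x.
\end{equation}

In case (B), we first define
$$
H_0=1,\qquad H_{j+1}=P''H_j-P'H_j',\qquad H=H_{\bar n}.
$$
By \eqref{3.2} and Cauchy's inequality, $|H_j(w)|\le1$ for $|w|\le3-j/\bar n$. As $P'(0)=0$, we have $H(0)=P''(0)^{\bar n}$, so
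$H_*:=\max_{[0,1]}|H|\ge\exp(-CN^{9/8})$.
Lemma~\ref{L1.2} gives $|H'|\le N^3H_*$ on $[0,1]$. Hence there is $c'\in[\rho^{1/2},1-\rho^{1/2}]$ such that
\begin{equation}\label{4.6}
|H(c')|\ge H_*/2,\qquad|H(c'+w)-H(c')|\le N^3\rho^{1/2}H_*
\end{equation}
for real $w$ with $|w|\le\rho^{1/2}$. Let $l_1,\dots,l_{\bar n}$ be a list in which each $k_j$ appears $n_j$ times. Divide $[1/4,3/4]$ into $\bar n$ equal intervals, and let $b_j$ be the copy of $\chi$ rescaled to the $j$-th of them. We take $\alpha=(\alpha_j,\alpha_j')_{j\le\bar n}\in[-\ell,\ell]^{2\bar n}$ and
$$
\zeta_\alpha(t)=c'\chi(t)+\sum_{j=1}^{\bar n}b_j(t)\big(\alpha_j\cos\lag l_j,x\rag+\alpha_j'\sin\lag l_j,x\rag\big),
\qquad O(\delta,\alpha)=\int\phi(\delta)\dd x.
$$

In both cases, a {\it random pulse} is obtained by choosing $(\delta,\alpha)$ uniformly in its range.

\begin{lemma}\label{L4.1}
There is a constant $C_*$ with the following property. Fix $C^*\ge C_*$ and let $\ell=N^{-C^*}$. Put $\gamma=N^{-C_*}\beta$ in case (A) and $\gamma=e^{-L/2}$ in case (B). Then, for large $N$ and any admissible pair, a random pulse satisfies $|O|\ge\gamma$ with probability at least $N^{-C_*}$.
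\end{lemma}

\begin{proof}
The constants $C$ in this proof do not depend on $C^*$. After the change of time $t\mapsto t/\delta$, the number $\delta$ becomes a factor in front of the vector field in \eqref{4.4}, and we may let it be complex. Suppose that $|\delta|\le1/a$ and that $\alpha$ is complex, with $|{\rm Im}\,\alpha_j|\le2N^{-2}$ in case (A) and $|\alpha_j|,|\alpha_j'|\le1/a$ in case (B). By \eqref{3.2}, the solution exists on the unit interval, is holomorphic in $(\delta,\alpha)$, and satisfies $\|v\|\le C\rho^{1/2}$ and $\|\phi\|\le C$. We take $C_*$ so large that $a\ell\le N^{-4}$.

\smallskip
{\it Case (A).} Put $V(w)=\int P'(y+w)\dd\mu(y)$. By (A) and \eqref{3.3}, $|V|\le2\beta$ on $[-1,1]$. Lemma~\ref{L1.2} gives $|V'|\le CL^2\beta$ there. By \eqref{3.1},
$$
\int O(0,\alpha)e^{-\ii\lag n,\alpha\rag}\dd\alpha
=\int\phi_0\,e^{\ii\lag k,x\rag}\Big(\int G'\dd\mu+V(v_0(x))-V(0)\Big)\dd x.
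$$
The modulus of this expression is at least $\kappa N^{-C}\beta-CL^2\rho^{1/2}\beta$. Therefore
$$
O_*:=\max_{[0,\ell]\times\T^q}|O|\ge N^{-C}\beta.
$$
The second term in \eqref{4.5} is bounded by $6\beta$ and is $CN\beta$-Lipschitz in $\alpha$. Hence the first term is bounded by $N^CO_*$ on $[0,\ell]\times\T^q$. It is also bounded by $1$ for the complex parameters above. Applying Lemma~\ref{L1.2} to it in each variable, we find that $O$ is $N^CO_*$-Lipschitz in $(\delta/\ell,\alpha)\in[0,1]\times\T^q$. Thus $|O|\ge O_*/2$ on a cube of side $N^{-C}$ in these variables. If $C_*$ is large, then $\delta\ge\ell^2$ on at least half of this cube, and the claim follows.

\smallskip
{\it Case (B).} Let $Y(v,\phi)=\int\phi\dd x$, and let $\XX_t$ denote differentiation along the vector field \eqref{4.4} with $\zeta=\zeta_\alpha(t)$. The coefficient of $\delta^{\bar n}$ in the Taylor series of $O$ is
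$$
\int_{0<t_1<\dots<t_{\bar n}<1}(\XX_{t_1}\cdots\XX_{t_{\bar n}}Y)(v_0,\phi_0)\dd t_1\cdots\dd t_{\bar n}.
$$
Apply $\prod_j(\p_{\alpha_j}+\ii\p_{\alpha_j'})$ at $\alpha=0$. Each $\XX_t$ depends on at most one pair $(\alpha_j,\alpha_j')$, so every factor must be differentiated exactly once. This removes the operator $A\Pi_K$ and replaces $\XX_{t_j}$ by differentiation along
$$
b_j(t_j)\,e^{\ii\lag l_j,x\rag}\big(-P'(c'+v),\ P''(c'+v)\phi\big).
$$
By the definition of $H$, the result is
$$
\prod_j\Big(\int b_j\dd t\Big)\int\phi_0\,e^{\ii\lag k,x\rag}H(c'+v_0)\dd x.
$$
By \eqref{4.6}, its modulus is at least $(C\bar n)^{-\bar n}\kappa H_*/4$. Up to unimodular factors, it is a sum of $2^{\bar n}$ Taylor coefficients of $O$ of degree $2\bar n$. So one of these coefficients has modulus at least $e^{-CD}$, where $D=\lceil N^{9/8}\rceil\ge2\bar n$.

Let $Q$ be the Taylor polynomial of $O$ of total degree $D$. On the cube $[-\ell,\ell]^{2\bar n+1}$, Cauchy's inequalities on complex lines through the origin give $|O-Q|\le C(a\ell)^D\le N^{-3D}$. Markov's inequality, applied $2\bar n$ times, shows that on this cube
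$$
\max|Q|\ge(\ell/D^2)^{2\bar n}e^{-CD}\ge e^{-(C+1)D}
$$
for large $N$. The set where $|Q|\le N^{-2D}$ fills at most $1/8$ of the cube, since otherwise \eqref{1.1} would give $\max|Q|\le(C/N)^D$. Outside this set, $|O|\ge N^{-2D}/2\ge e^{-L/2}$. The region $\delta\ge\ell^2$ fills at least $1/4$ of the cube, so the probability in question is at least $1/2$.
\end{proof}

\subsection{The return trajectory}

\begin{proof}[Proof of Proposition~\ref{P2.2}]
{\it Step 1. One sequence of pulses for all initial pairs.} Put
$$
\tau=N^{-C_*-1}\vartheta/a,\qquad K'=N^2\tau^{-1/2},\qquad m=\#\{l\in\Z^d:|l|\le K'\}.
$$
Let $\NN$ be a minimal $e^{-N^2}$-net, for the supremum norm, in the set
$$
\KK=\{(v,\phi)\in E_K\times E_K:\ \|v\|\le\rho^{1/2}/2,\ \|\phi\|\le5,\ |\hat\phi(k)|\ge2\kappa\}.
$$
A comparison of volumes gives $\log\#\NN\le CK^dN^2$. Let $M=\lceil N^{C_*}(1+\log\#\NN)\rceil$. The numbers $1/\tau$, $m$, and $M$ are bounded by fixed powers of $N$, so we can fix $C^*\ge C_*$ such that $M\ell\le\tau/(2m)$.

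Concatenate $M$ independent random pulses and extend the result by zero. On $J_{\tau/(2m)}$, any solution of \eqref{4.4} issued from $\KK$ remains admissible, because
\begin{equation}\label{4.7}
\|v(t)\|\le(1/2+\tau)\rho^{1/2}e^{a\tau},\qquad\|\phi(t)-\phi(0)\|\le Ca\tau\le\kappa.
\end{equation}
Its value at the beginning of a pulse depends only on the preceding pulses. By Lemma~\ref{L4.1}, for a given initial pair, the probability that all $M$ signals have modulus less than $\gamma$ is at most $(1-N^{-C_*})^M<1/\#\NN$. Hence there is a realisation $\zeta^*$, supported in $(0,\tau/(2m))$, such that
\begin{equation}\label{4.8}
\text{for every initial pair in $\NN$, some pulse of $\zeta^*$ has $|O|\ge\gamma$.}
\end{equation}
By construction, $\|\zeta^*\|\le CN$ and $\|\p_t^j\zeta^*\|\le C_jN^{C_j}$.

\smallskip
{\it Step 2. Closing the trajectory.} Choose $b\in\Z^d$ such that $\lag l,b\rag\ne0$ for $0<|l|\le K'$. For $z$ in the sphere $S$ of Lemma~\ref{L1.3}, put
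$$
\zeta^z(t,x)=\sum_{j=1}^m|z_j|\,\zeta^*(t-t_j,x+b\arg z_j),\qquad t_j=\frac{(j-1)\tau}{2m}.
$$
Let $v^z$ be the solution of \eqref{4.1} with $\zeta=\zeta^z$ and $v^z(0)=0$. By \eqref{3.2}, \eqref{3.3}, and Duhamel's formula, $\|v^z\|\le\rho^{1/2}/4$ and $\|\nabla v^z\|\le1$ on $J_\tau$. The functions $\zeta^z$ and $v^z$ depend continuously on $z$, and replacing $z$ by $e^{\ii\alpha}z$ translates both by $\alpha b$. So Lemma~\ref{L1.3} applies to the $m-1$ functions $z\mapsto\hat v^z(\tau,l)$, $0<|l|\le K'$. We fix a common zero $z$ and drop the superscript.

On $[\tau/2,\tau]$, we have $\zeta=0$, and $w=v-\int v\dd x$ satisfies
$$
\|\p_tw-\nu\Delta w\|_0\le C\|w\|_0+\Big\|G(v)-G\Big(\int v\dd x\Big)\Big\|_0\le C\|w\|_0.
$$
Lemma~\ref{L1.1} with $\lambda=\nu K'^2$ gives $\|w(\tau)\|_0\le e^{-\nu N^4/2}$. Since $w(\tau)$ is $1$-Lipschitz, it follows that $\|w(\tau)\|\le e^{-N^3}$.

We now define $(\bar u,\bar\eta)$ on three consecutive intervals. On $[0,\vartheta/3]$, the function $\bar u$ is $c$ times a smooth cut-off in time, equal to $0$ near the left end and to $1$ near the right end. On the next interval, of length $\tau$, we use \eqref{4.2}. On the remaining part of $J_\vartheta$, let $y$ solve $\dot y+f(y)=f(c)$ with the initial value $c+r\int v(\tau)\dd x$. There we take $\bar u$ to be $y$ times a cut-off going from $1$ to $0$ in the same way. On the first and third intervals, we set $\bar\eta=\p_t\bar u+f(\bar u)$. The control equals $f(c)$ near both junctions, so it is smooth. The only jump of $\bar u$ is $-rw(\tau)$. This proves (i), and (ii) follows from the bounds on $c$, $r$, and $\zeta^*$.

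\smallskip
{\it Step 3. Comparison with the model.} Let $\phi$ be as in (iii), and identify the second interval with $J_\tau$. On the third interval, $\bar u$ does not depend on $x$. Hence $\phi(\tau)$ is obtained from the terminal value by applying the heat semigroup for a time between $\vartheta/3$ and $\vartheta$ and multiplying by a number $1+o(1)$. It follows that $|\hat\phi(\tau,k)|\ge3\kappa$. The formula for the heat kernel also shows that $\phi(\tau)$ is holomorphic and bounded by $3$ in the strip $|{\rm Im}\,x|\le\sigma:=N^{-d-3}$, since $\sigma^2/\vartheta\to0$.

Let $(\tilde v,\tilde\phi)$ solve \eqref{4.1}, \eqref{4.3} with $P$ in place of $G$, and with $\tilde v(0)=0$ and $\tilde\phi(\tau)=\phi(\tau)$. In the strip, $|\zeta|\le CN$ and $|{\rm Im}\,\zeta|\le1$, and the heat semigroup is a contraction for the supremum norm. By \eqref{3.2} and Picard iteration, $\tilde v$ and $\tilde\phi$ are holomorphic in the strip and bounded there by $\rho^{1/2}/4$ and $4$, respectively. Since $\sigma K=N^3$, their images under $1-\Pi_K$ and $A(1-\Pi_K)$ have norm at most $e^{-N^2}$ in $X$. The $k$-th Fourier coefficient of $\tilde\phi$ varies by at most $CN^2\tau\le\kappa$. Thus $(\Pi_K\tilde v(t),\Pi_K\tilde\phi(t))\in\KK$ for $t\in J_\tau$. Moreover, \eqref{3.2}, \eqref{3.3}, and Gronwall's inequality, used forward for $v$ and then backward for $\phi$, give
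$$
\|v-\tilde v\|+\|\phi-\tilde\phi\|\le C\tau\beta\quad\text{on }J_\tau.
$$

Choose $j$ with $|z_j|=1$. All our estimates are invariant under translations in $x$, so we may assume that $z_j=1$. Let $(v^*,\phi^*)$ be the solution of \eqref{4.4} issued at time $t_j$ from a point of $\NN$ nearest to $(\tilde v,\tilde\phi)(t_j)$. As $a\tau\le1$, it stays within $Ce^{-N^2}$ of $(\tilde v,\tilde\phi)$ during the time $\tau/(2m)$. Since $\beta\ge e^{-6L}$, we get
\begin{equation}\label{4.9}
\|v-v^*\|+\|\phi-\phi^*\|\le C\tau\beta\quad\text{on }[t_j,t_j+\tau/(2m)].
\end{equation}

{\it Step 4. Proof of (iii).} By \eqref{4.8}, the interval in \eqref{4.9} contains a pulse, say on $[t',t'+\delta]$, whose signal at $(v^*,\phi^*)(t')$ satisfies $|O|\ge\gamma$. Put $Y(t)=\hat\phi(t,0)$. In case (B), \eqref{4.9} gives $|Y(t'+\delta)|\ge e^{-L/2}-e^{-L}$, which is sufficient.

In case (A), consider on $[t',t'+\delta]$ the function
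$$
\Sigma(t)=\int\phi^*(t)P'\big(\zeta(t)+v^*(t)\big)\dd x+\int\phi^*(t')R'(\zeta(t))\dd x.
$$
It is $N^C$-Lipschitz and equals $O$ at the midpoint. Integrating \eqref{4.3} in $x$ and using \eqref{3.2}, \eqref{3.3}, \eqref{4.7}, and \eqref{4.9}, we obtain
$$
|\dot Y-f'(c)Y-\Sigma|\le C\beta(a\tau+\rho^{1/2})\le\gamma/4.
$$
Hence $\dot Y-f'(c)Y$ has constant sign and modulus at least $\gamma/4$ on an interval of length $\gamma N^{-C}$. Integration over this interval gives $\max|Y|\ge\gamma^2N^{-C}\ge e^{-13L}$.
\end{proof}

\section{An equilibrium that cannot be reached}\label{S5}

\begin{proof}[Proof of part c) of the Main Theorem]
{\it Step 1. Construction.} The equilibrium will depend only on $x_1$. Fix an integer $k_0>\max_{k\in\II}|k|$. Let $\EE$ be the closed span in $L^2$ of the functions $\cos nk_0x_1$ with odd $n$. It is orthogonal to $\HH$. Let $\chi(x_1)\ge0$ be a non-zero smooth even function of period $\pi/k_0$ which vanishes near $0$. Put $m_j=2(j+d+1)$ for $j\ge0$, and
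$$
U_j=\cos k_0x_1+\chi(x_1)\sum_{1\le i\le j}K_i^{-m_i-3}\cos K_ix_1,\qquad0\le j\le\infty,
$$
where the $K_i$ are odd multiples of $k_0$, $K_1$ is large, and $K_{i+1}\ge2K_i$. These functions are smooth, belong to $\EE$, are uniformly bounded in $C^6$, and satisfy $U_j'<0$ on $(0,\pi/k_0)$. Hence the relation $f_j(U_j)=\nu U_j''$ defines a smooth odd function $f_j$ on $[-1,1]$, equal to $-\nu k_0^2y$ near $\pm1$. We extend all the $f_j$ smoothly in the same way, so that $f_j=P_p$ outside $[-2,2]$. Set $U=U_\infty$ and $f=f_\infty$. Then $f-P_p\in C_c^\infty(\R)$ and $U$ is a stationary solution.

We denote by $A_j$ various constants which may depend on $j$ and $K_1,\dots,K_{j-1}$, but not on the later $K_i$ or on the controlled solution considered below. Only finitely many of them occur for each $j$, and we choose the $K_j$ successively so that $A_j/K_j\to0$. From now on, $m=m_j$, $K=K_j$, and $a_j=K^{1-m}$; the constants $C$ do not depend on $j$, and $j\to\infty$. By construction,
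\begin{equation}\label{5.1}
\|U\|_{C^{m+3}}+\|f\|_{C^{m+1}([-2,2])}+\|f_{j-1}\|_{C^{m+2}([-2,2])}\le A_j.
\end{equation}
Differentiating the relation that defines $f$, we get
$$
f''(U)=\nu\big(U^{(4)}/U'^2-U'''U''/U'^3\big)
$$
away from the critical points of $U$. Compare this formula and its derivative with those for $(f_{j-1},U_{j-1})$. As $f_{j-1}$ is bounded in $C^4([-1,1])$, the function $g_j=f-f_{j-1}$ satisfies
\begin{equation}\label{5.2}
g_j''(U)=\nu a_j\chi U'^{-2}\cos Kx_1+O(a_j/K),\qquad\sup_\R|g_j'''|\le Ca_jK.
\end{equation}

The function $f'(U)$ is even and has period $\pi/k_0$, so the operator $\LL=-\nu\Delta+f'(U)$ acts in $\EE$. There it is a bounded perturbation of $-\nu\Delta$, whose eigenvalue $\nu K^2$ is simple and lies at distance at least $K/C$ from the others. Thus there are $\lambda=\lambda_j$ and $\phi_j\in\EE$ such that
\begin{equation}\label{5.3}
\LL\phi_j=\lambda\phi_j,\qquad\lambda=\nu K^2+O(1),\qquad\|\phi_j-\cos Kx_1\|_0\le C/K.
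\end{equation}
By \eqref{5.1}, for any $F\in H^m$,
\begin{equation}\label{5.4}
|(F,\phi_j)|=\lambda^{-m/2}|(\LL^{m/2}F,\phi_j)|\le A_jK^{-1}a_j\|F\|_m.
\end{equation}

{\it Step 2. Weighted estimates.} Suppose that some $u_0\ne U$ is steered to $U$, and put $w=u-U$. We consider a short interval ending at the first time when $w$ vanishes, and shift it to $[-\tau,\tau]$. We may assume that $\|w\|\le1$ and $\omega(t):=\|w(t)\|_{m_0}\le1$ there. The number $\tau$ is fixed and small, and $j\ge1/\tau$. Write $w=\zeta+z$, where $\zeta$ is the orthogonal projection of $w$ to $\HH$. Then $\p_tz-\nu\Delta z$ is the projection to $\HH^\perp$ of $-Vw$, where $V=\int_0^1f'(U+\theta w)\dd\theta$. Put
$$
I=\int_0^\tau e^{\lambda t}\omega^2\dd t,
$$
so that $I\to\infty$. We have $\|Vw\|_{m_0}\le C\omega$, and Lemma~\ref{L1.1} with the exponent $\lambda/2$ gives
\begin{equation}\label{5.5}
\int_0^\tau e^{\lambda t}\|z\|_{m_0}^2\dd t\le C+C\tau^2I,
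\end{equation}
with $C$ independent of $\tau$.

The control does not appear in the equation for $z$, and $\|\zeta\|_m\le A_j\omega$. So \eqref{5.1}, Moser's inequality, and parabolic smoothing over a time $1/j$ give $\|w\|_m+\|V\|_m\le A_j$ on $J_\tau$. By the Leibniz formula and interpolation,
$$
\|Vw\|_m\le\|V\|\,\|w\|_m+A_j\|w\|_{m-1}\le C\|z\|_m+A_j\omega,
$$
where $C$ depends on neither $j$ nor $\tau$. For small $\tau$, Lemma~\ref{L1.1} now yields
\begin{equation}\label{5.6}
\int_0^\tau e^{\lambda t}\|w\|_m^2\dd t\le A_j(1+I).
\end{equation}

{\it Step 3. The cubic term.} We claim that
\begin{equation}\label{5.7}
\sqrt\lambda\int_0^\tau e^{\lambda t}\omega^3\dd t=o(I).
\end{equation}
Since $\eta\in L^2$, we have $\omega\in H^1(0,\tau)$, so $|\omega(t)-\omega(t')|=o(|t-t'|^{1/2})$ uniformly as $t-t'\to0$. Fix $\e\in(0,1)$. As $\omega(0)>0=\omega(\tau)$, for large $j$ there is a last time $t_*\in J_\tau$ at which $\sqrt\lambda\,\omega=\e$. The interval $[t_*,\tau]$ contributes at most $\e I$ to \eqref{5.7}. For $t\le t_*$, we have $\sqrt\lambda\,\omega\le1+C(\lambda(t_*-t))^{1/2}$, so $[0,t_*]$ contributes at most $C\lambda^{-2}e^{\lambda t_*}$. On the other hand, for any $\Lambda>0$ and large $j$, the interval $[t_*,t_*+\Lambda/\lambda]$ lies in $J_\tau$, and $\sqrt\lambda\,\omega\ge\e/2$ on it. Hence $I\ge\e^2(e^\Lambda-1)\lambda^{-2}e^{\lambda t_*}/4$. As $\Lambda$ and $\e$ are arbitrary, \eqref{5.7} follows.

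\smallskip
{\it Step 4. Conclusion.} For a function $F$, put $\NN_F=F(U+w)-F(U)-F'(U)w$. Then $\p_tw+\LL w+\NN_f=\eta$. Since $\phi_j\perp\HH$ and $w(\tau)=0$,
\begin{equation}\label{5.8}
\int_0^\tau e^{\lambda t}(\NN_{g_j},\phi_j)\dd t=(w(0),\phi_j)-\int_0^\tau e^{\lambda t}(\NN_{f_{j-1}},\phi_j)\dd t.
\end{equation}
By Taylor's formula and \eqref{5.1}, $\|\NN_{f_{j-1}}\|_m\le A_j\|w\|_m^2$. So \eqref{5.4} and \eqref{5.6} show that the right-hand side of \eqref{5.8} is $o(a_jI)$. By \eqref{5.2} and \eqref{5.3},
$$
(\NN_{g_j},\phi_j)=\frac{\nu a_j}2\int\chi U'^{-2}\cos^2(Kx_1)\,w^2\dd x+O\big(a_j(K^{-1}\omega^2+K\omega^3)\big).
$$
No non-zero element of the finite-dimensional space $\HH$ vanishes on the support of $\chi$. By the Riemann--Lebesgue lemma and the inequality $w^2\ge\zeta^2/2-z^2$, the last integral is therefore at least $C^{-1}\omega^2-C\|z\|_{m_0}^2$ for large $j$, with $C$ independent of $\tau$. If $\tau$ is small, then \eqref{5.5} and \eqref{5.7} imply that the left-hand side of \eqref{5.8} is at least $a_jI/C$ for large $j$. This is a contradiction.
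\end{proof}

\end{document}
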